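\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of Fraser's formula for the $L^q$-spectrum of planar self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fraser showed that, for $q \geq 0$, the $L^q$-spectrum of a box-like self-affine measure is bounded on one side by the solution of a pressure equation, with equality under the rectangular open set condition. We give a short, self-contained proof of the whole theorem, including the existence of the projected spectra and of the pressure. The main observation is that the relevant moment sums reduce to sums of one multiplicative weight over stopping sets. These sums are sub- or supermultiplicative in the scale, so they have a growth rate, and one integration identifies it.
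\end{abstract}

\section{Introduction}

The $L^q$-spectrum records how unevenly a measure is spread at small scales. For self-affine measures it is hard to compute, because the cylinders become long and thin. One of the few classes for which it is known consists of the box-like measures in the plane, whose defining maps may preserve or exchange the coordinate directions. Fraser \cite[Theorem 2.6]{F16} expressed their spectrum through a pressure function built from the singular values and from the spectra $\tau_1,\tau_2$ of the two coordinate projections. The purpose of this paper is to prove his theorem more simply and with no loss of generality.

The original proof has a short geometric part and two longer parts. The first of the longer parts passes from the pressure, which involves words of a fixed length, to stopping sets, which consist of words of a fixed geometric size. It uses a case analysis on the shapes of rectangles \cite[Lemma 2.2]{F16}, followed by three separate estimates \cite[Lemma 7.1]{F16}. Two of these need their own decompositions of words into blocks and remainders. We avoid all of this by giving a rectangle of mass $p$, base $b$ and height $h$ the weight
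\[
\chi=p^q\, b^{\tau_1} h^{\tau_2},
\]
whichever side is longer. On the stopping set at scale $\delta$ the shorter side is comparable to $\delta$, so we are free to choose its exponent, and this choice makes the weight exactly multiplicative. Replacing a word by its children then multiplies its weight by a fixed number. Hence the total weight is monotone under refinement, and Fekete's lemma applies to the stopping sums themselves.

The second longer part shows that $\tau_1$ and $\tau_2$ exist despite overlaps \cite[Section 5]{F16}. It takes four lemmas and different constructions for $q\geq1$ and $q\leq 1$, each completed by an estimate of Peres and Solomyak \cite{PS}. We instead assign whole cylinders to mesh intervals, as Shmerkin and Solomyak \cite{SS} did for $q>1$. One application of Jensen's inequality then covers all $q\geq0$.

The geometric part is kept from \cite{F16}. None of the lemmas of that paper is assumed, and the only tools are Fekete's lemma and Jensen's inequality.

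\subsection{The $L^q$-spectrum}

Let $\nu$ be a compactly supported Borel probability measure on $\R^n$, where $n\in\{1,2\}$, and let $q\geq0$. The \emph{lower and upper exponents} of a positive function $M(\delta)$ are the lower and upper limits of $\log M(\delta)/(-\log\delta)$ as $\delta\to0$. Consider
\begin{gather*}
M^q(\delta)=\int \nu(B(x,\delta))^{q-1}\,d\nu(x),\\
M_{\mathrm P}^q(\delta)=\sup\sum_j\nu(B(x_j,\delta))^q,\qquad
M_{\mathrm C}^q(\delta)=\inf\sum_j\nu(B(x_j,\delta))^q.
\end{gather*}
The balls are closed and centred in $\supp\nu$, the supremum is over disjoint families, and the infimum is over covers of $\supp\nu$. The exponents of $M^q$ are the \emph{lower and upper $L^q$-spectra} $\underline\tau_\nu(q)$ and $\overline\tau_\nu(q)$. Those of $M^q_{\mathrm P}$ and $M^q_{\mathrm C}$ are the packing and covering multifractal box dimensions $\underline T_{\mathrm P,\nu}(q)$, $\overline T_{\mathrm P,\nu}(q)$ and $\underline T_{\mathrm C,\nu}(q)$, $\overline T_{\mathrm C,\nu}(q)$, see \cite{O}. Bars are dropped when the lower and upper values agree.

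We compute with the partition $\D_\delta$ of $\R^n$ into half-open mesh cubes of side $\delta$. For any finite, compactly supported measure $\nu$, put
\[
D^q_\delta(\nu)=\sum_{Q\in\D_\delta}\nu(Q)^q, \qquad\text{where } 0^0=0.
\]

\begin{prop}\label{defs}
Suppose there are $c,\kappa>0$ such that the probability measure $\nu$ satisfies $\nu(B(x,\delta))\geq c\delta^\kappa$ for all $x\in\supp\nu$ and $\delta\in(0,1]$. Then, for $q\geq0$, the functions $M^q$ and $M^q_{\mathrm P}$ have the same lower and upper exponents as $D_\delta^q(\nu)$. For $q\in[0,1]$, so does $M^q_{\mathrm C}$.
\end{prop}

These comparisons are standard, see \cite{PS,BGT}, and \cite{F16} quotes them from the literature. For completeness a proof is given in Section \ref{defsproof}. The lower bound on balls is used only for the integral at $q=0$.

\subsection{Earlier work}

Feng and Wang \cite{FW} introduced the rectangular open set condition and found a variational formula for the spectrum when the linear parts are positive diagonal matrices. Fraser allowed reflections and quarter turns, first for box dimension \cite{F12} and then for all $q\geq0$ \cite{F16}. His treatment of stopping sets develops that of Falconer \cite{Fa}. We borrow from \cite{Fa} the description of the solution of a pressure equation as the critical exponent of a series over all words.

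Fraser's method was extended to nonlinear systems by Falconer, Fraser and Lee \cite{FFL} and to graph-directed systems by Qiu and Wang \cite{QW}. These papers take the existence of the projected spectra from \cite{PS} and \cite{F16} respectively. Kolossv\'ary \cite{K} has a different, variational approach that works in all dimensions and for all real $q$, but it requires diagonal matrices and separation in the projections. Closed forms for the pressure or its root, which we do not discuss, are studied in \cite{F16,M,FLMY,QW}.

Peres and Solomyak \cite{PS} proved that the spectrum of a self-conformal measure exists by combining Jensen's inequality with sub- and supermultiplicativity, and Section \ref{existsproof} follows that strategy. The grouping of cylinders used there appears in the proof of \cite[Proposition 5.4]{SS} and, for $q \geq 1$, in \cite[Section 4]{ARW}.

\subsection{Box-like measures and notation}

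Let $\{S_i\}_{i\in\I}$, with $2\leq|\I|<\infty$, be invertible affine contractions that map $[0,1]^2$ into itself and have diagonal or anti-diagonal linear parts. Let $(p_i)_{i\in\I}$ be a positive probability vector. We write $f\nu=\nu\circ f^{-1}$. The associated \emph{box-like self-affine measure} is the probability measure with
\[
\mu=\sum_{i\in\I}p_i\,S_i\mu .
\]
Its support is the attractor $F\subseteq[0,1]^2$. As in \cite{F16}, we call $\mu$ \emph{separated} if every linear part is diagonal, and \emph{non-separated} otherwise. These terms say nothing about overlaps.

\begin{defn}
The rectangular open set condition (ROSC) holds if some non-empty open rectangle $R$, with sides parallel to the axes, contains all of its images $S_i(R)$ and these images are pairwise disjoint.
\end{defn}

Let $\I^*$ be the set of non-empty finite words. For $w=i_1\cdots i_k$, put $S_w=S_{i_1}\circ\dots\circ S_{i_k}$, $p(w)=p_{i_1}\cdots p_{i_k}$ and $\overline w=i_1\cdots i_{k-1}$. The empty word corresponds to the identity. Let $b(w)$ and $h(w)$ be the base and height of $S_w([0,1]^2)$. The larger of them is the singular value $\alpha_1(w)$ and the smaller is $\alpha_2(w)$. Set $\alpha_{\min}=\min_i\alpha_2(i)$ and $\alpha_{\max}=\max_i\alpha_1(i)$. We have
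\begin{equation}\label{sides}
\big(b(uv),h(uv)\big)=
\begin{cases}
\big(b(u)b(v),\,h(u)h(v)\big)&\text{if $S_u$ preserves the axis directions,}\\
\big(b(u)h(v),\,h(u)b(v)\big)&\text{if $S_u$ exchanges them,}
\end{cases}
\end{equation}
and therefore
\begin{equation}\label{alpha}
\alpha_2(u)\alpha_2(v)\leq\alpha_2(uv)\leq\alpha_2(u)\alpha_1(v).
\end{equation}

A \emph{cut} is a finite set of words containing exactly one prefix of each infinite sequence in $\I^{\mathbb N}$. A cut $\C'$ \emph{refines} a cut $\C$ if each word of $\C'$ has a prefix in $\C$. In that case $\C'$ is obtained from $\C$ by repeatedly replacing a word $w$ by its children $wi$, $i\in\I$. In particular, every cut $\C$ satisfies
\begin{equation}\label{decomp}
\mu=\sum_{w\in\C}p(w)\,S_w\mu .
\end{equation}
For $\delta\in(0,1]$, the \emph{stopping set} at scale $\delta$ is the cut
\[
\I_\delta=\{w\in\I^*:\alpha_2(w)<\delta\leq\alpha_2(\overline w)\}.
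\]
By \eqref{alpha}, its words satisfy $\alpha_{\min}\delta\leq\alpha_2(w)<\delta$.

Let $\pi_1,\pi_2$ be the coordinate projections. For each $k$, every point of $F$ lies in a rectangle $S_w([0,1]^2)$ of diameter at most $\sqrt2\,\alpha_{\max}^k$ and mass at least $(\min_i p_i)^k$. So Proposition \ref{defs} applies to $\mu$, $\pi_1\mu$ and $\pi_2\mu$, and we may use mesh sums throughout.

\section{Results}

From now on $q\geq0$ is fixed, and we often omit it from the notation.

\subsection{The spectra of the projected measures}

The main theorem is stated in terms of the spectra of the projections, so we first need these to exist. The following is the relevant case of \cite[Theorem 2.1]{F16}.

\begin{thm}\label{exists}
The spectra $\tau_1=\tau_{\pi_1\mu}(q)$ and $\tau_2=\tau_{\pi_2\mu}(q)$ exist and are finite. If $\mu$ is non-separated, then $\tau_1=\tau_2$.
\end{thm}

The proof is in Section \ref{existsproof}.

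\subsection{The moment scaling function and a multiplicative weight}

For $w\in\I^*$, let $\tau_w=\tau_j$, where $S_w$ takes the $j$th coordinate direction to that of the longer side of $S_w([0,1]^2)$. Fraser's \emph{$q$-modified singular value function} and its sums over levels are
\[
\psi^{s}(w)=p(w)^q\,\alpha_1(w)^{\tau_w}\,\alpha_2(w)^{s-\tau_w},\qquad
\Psi_k^{s}=\sum_{w\in\I^k}\psi^{s}(w)\qquad(s\in\R).
\]
If the rectangle is a square, the choice of $j$ does not affect $\psi^s(w)$. Put
\[
\sigma=\tau_1+\tau_2,\qquad \chi(w)=p(w)^q\,b(w)^{\tau_1}h(w)^{\tau_2},\qquad \rho=\sum_{i\in\I}\chi(i).
\]

\begin{lma}\label{pressure}
For all $u,v,w\in\I^*$ and $s\in\R$,
\begin{equation}\label{factor}
\chi(uv)=\chi(u)\chi(v)\qquad\text{and}\qquad\psi^s(w)=\chi(w)\,\alpha_2(w)^{s-\sigma}.
\end{equation}
The limit $P(s)=\lim_{k\to\infty}(\Psi^s_k)^{1/k}$ exists, and $P$ is a continuous, strictly decreasing bijection from $\R$ to $(0,\infty)$.
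\end{lma}

The \emph{moment scaling function} $\gamma=\gamma(q)$ is defined by $P(\gamma)=1$. The multiplicativity of $\chi=\psi^\sigma$ appears in \cite[Lemma 2.2]{F16} as the borderline between two regimes. The key to our proof is that this one weight determines $\gamma$, on whichever side of $\sigma$ it lies.

\begin{prop}\label{key}
Let $X(\delta)=\sum_{w\in\I_\delta}\chi(w)$. Then
\[
\lim_{\delta\to0}\frac{\log X(\delta)}{-\log\delta}=\gamma-\sigma .
\]
\end{prop}

Lemma \ref{pressure} and Proposition \ref{key} are proved in Section \ref{keyproof}.

\subsection{The $L^q$-spectrum of a box-like measure}

\begin{thm}[{Fraser \cite[Theorem 2.6]{F16}}]\label{main}
Every box-like self-affine measure $\mu$ has the following properties.
\begin{itemize}
\item[(1)] If $0\leq q\leq1$, then $\overline T_{\mathrm C,\mu}(q)=\overline T_{\mathrm P,\mu}(q)=\overline\tau_\mu(q)\leq\gamma(q)$.
\item[(2)] If $q\geq1$, then $\gamma(q)\leq\underline T_{\mathrm P,\mu}(q)=\underline\tau_\mu(q)$.
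\item[(3)] If the ROSC holds, then $T_{\mathrm P,\mu}(q)=\tau_\mu(q)=\gamma(q)$ for every $q\geq0$.
\end{itemize}
\end{thm}

In Section \ref{mainproof} all three parts are read off from one asymptotic formula.

\section{Preliminary inequalities}

We write $A\lesssim B$ if $A\leq CB$, where $C$ depends only on $q$, the maps, the probabilities and any parameters shown as subscripts. We write $A\asymp B$ if $A\lesssim B\lesssim A$. A measure \emph{charges} a set if it gives it positive mass.

The function $x\mapsto x^q$ on $[0,\infty)$ vanishes at $0$. It is concave for $q\leq1$, including $q=0$, and convex for $q\geq1$. Hence $D_\delta(\nu)$ is respectively concave or convex in $\nu$. Also, for $a_1,\dots,a_N\geq0$,
\begin{equation}\label{power}
\Big(\sum_j a_j\Big)^q\quad\text{lies between}\quad\sum_j a_j^q\quad\text{and}\quad N^{q-1}\sum_j a_j^q .
\end{equation}
We need two familiar consequences.

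\begin{lma}\label{rules}
Let $\nu$ be a finite, compactly supported measure on $\R^n$.
\begin{itemize}
\item[(1)] Suppose $\nu=\sum_j\nu_j$ is a finite sum of measures. Then $D_\delta(\nu)\leq\sum_jD_\delta(\nu_j)$ for $q\leq1$, and the reverse holds for $q\geq1$. If each $Q\in\D_\delta$ is charged by at most $N$ of the $\nu_j$, then $D_\delta(\nu)\asymp_N\sum_jD_\delta(\nu_j)$.
\item[(2)] If $f$ is a similarity of ratio $r$ and $K^{-1}\leq r\eta/\delta\leq K$, then $D_\delta(f\nu)\asymp_K D_\eta(\nu)$.
\end{itemize}
\end{lma}

\begin{proof}
For (1), apply \eqref{power} to the non-zero terms of $\nu(Q)=\sum_j\nu_j(Q)$ and sum over $Q$. For (2), each cube in either of the partitions $f^{-1}\D_\delta$ and $\D_\eta$ meets boundedly many cubes of the other. By \eqref{power}, both sides are comparable to $\sum_{Q\in\D_\delta}\sum_{Q'\in\D_\eta}\nu(f^{-1}Q\cap Q')^q$.
\end{proof}

\section{Proof of Theorem \ref{exists}}\label{existsproof}

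The measure $\pi_1S_w\mu$ is the image, under a similarity of ratio $b(w)$, of $\pi_1\mu$ if $S_w$ preserves the axis directions, and of $\pi_2\mu$ if it exchanges them. If some $S_i$ exchanges them, then $\pi_1\mu\geq p_i\,\pi_1S_i\mu$ and Lemma \ref{rules}(2) give $D_\delta(\pi_1\mu)\gtrsim D_\delta(\pi_2\mu)$. By symmetry the two sums are comparable, so in the non-separated case their exponents agree. Thus, in both cases, Lemma \ref{rules}(2) gives
\begin{equation}\label{proj}
D_\delta(\pi_1S_w\mu)\asymp D_{\delta/b(w)}(\pi_1\mu),\qquad
D_\delta(\pi_2S_w\mu)\asymp D_{\delta/h(w)}(\pi_2\mu)
\end{equation}
for all $w\in\I^*$ and $\delta>0$.

By symmetry it is enough to prove existence for $\nu=\pi_1\mu$. Let $\delta,\eta\in(0,1]$ and consider the cut $\{w:b(w)<\delta\leq b(\overline w)\}$, on which $b(w)\asymp\delta$ by \eqref{sides}. Group its words according to the interval $J\in\D_\delta$ that contains $\pi_1S_w(0,0)$. Projecting \eqref{decomp} and omitting empty groups, we get
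\[
\nu=\sum_J m_J\lambda_J .
\]
Here $m_J$ is the sum of $p(w)$ over the group, and $\lambda_J$ is the average of the measures $\pi_1S_w\mu$ in the group, with weights $p(w)/m_J$.

The probability measure $\lambda_J$ is carried by $J$ and its two neighbours. So each interval of $\D_{\delta\eta}$ is charged by at most four of the $\lambda_J$, and Lemma \ref{rules}(1) gives
\begin{equation}\label{groups}
D_{\delta\eta}(\nu)\asymp\sum_Jm_J^q\,D_{\delta\eta}(\lambda_J).
\end{equation}
Since $D_\delta(\lambda_J)\asymp1$ by \eqref{power}, the case $\eta=1$ says that $\sum_Jm_J^q\asymp D_\delta(\nu)$.

By \eqref{proj} and Lemma \ref{rules}(2), every word of the cut has $D_{\delta\eta}(\pi_1S_w\mu)\asymp D_\eta(\nu)$. Jensen's inequality therefore gives $D_{\delta\eta}(\lambda_J)\lesssim D_\eta(\nu)$ for $q\geq1$, and the reverse for $q\leq1$. Substituting in \eqref{groups},
\[
D_{\delta\eta}(\nu)\lesssim D_\delta(\nu)D_\eta(\nu)\quad(q\geq1),\qquad
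D_{\delta\eta}(\nu)\gtrsim D_\delta(\nu)D_\eta(\nu)\quad(q\leq1).
\]
So a constant multiple of $D_{2^{-k}}(\nu)$ is sub- or supermultiplicative in $k$. By Fekete's lemma, $\log D_\delta(\nu)/(-\log\delta)$ has a limit along $\delta=2^{-k}$, and by Lemma \ref{rules}(2) it has the same limit as $\delta\to0$. The limit is finite, since $\nu$ charges at most $1+1/\delta$ mesh intervals and hence, by \eqref{power},
\begin{equation}\label{apriori}
D_\delta(\nu)\ \text{ lies between }\ 1\ \text{ and }\ (1+1/\delta)^{1-q}
\end{equation}
for every $\delta>0$. \qed

\section{Proofs concerning the moment scaling function}\label{keyproof}

\subsection{Proof of Lemma \ref{pressure}}

The second case of \eqref{sides} can occur only when $\tau_1=\tau_2$, so $\chi$ is multiplicative. For the same reason, the exponent of the longer side in $\chi(w)$ is always $\tau_w$. That of the shorter side is then $\sigma-\tau_w$, which proves \eqref{factor}.

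By \eqref{factor} and \eqref{alpha}, the sequence $\Psi^s_k$ is supermultiplicative for $s\geq\sigma$ and submultiplicative for $s\leq\sigma$. So $P(s)$ exists in $[0,\infty]$, and $P(\sigma)=\rho\in(0,\infty)$. Since $\alpha_{\min}^k\leq\alpha_2\leq\alpha_{\max}^k$ on $\I^k$,
\[
\alpha_{\min}^tP(s)\leq P(s+t)\leq\alpha_{\max}^tP(s)\qquad(s\in\R,\ t\geq0),
\]
and the remaining assertions follow. \qed

\subsection{Proof of Proposition \ref{key}}

\emph{The limit exists.} We have $\sum_i\chi(wi)=\rho\,\chi(w)$. So the total weight of a cut is non-decreasing under refinement if $\rho\geq1$, and non-increasing if $\rho\leq1$. In particular, $X$ is monotone.

Write $a=\alpha_{\min}$ and let $\delta,\eta\in(0,1]$. The words $uv$ with $u\in\I_\delta$ and $v\in\I_\eta$ are distinct and form a cut of total weight $X(\delta)X(\eta)$. Since
\[
\alpha_2(u\overline v)\geq\alpha_2(u)\,\alpha_2(\overline v)\geq a\delta\eta,
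\]
no proper prefix of $uv$ belongs to $\I_{a\delta\eta}$. Hence $\I_{a\delta\eta}$ refines this cut, and
\[
X(a\delta\eta)\geq X(\delta)X(\eta)\quad(\rho\geq1),\qquad
X(a\delta\eta)\leq X(\delta)X(\eta)\quad(\rho\leq1).
\]
Thus the sequence $X(a^{k-1})$, $k\geq1$, is super- or submultiplicative. By Fekete's lemma and monotonicity, $\log X(\delta)/(-\log\delta)$ has a limit $\beta\in[-\infty,\infty]$.

\medskip\noindent
\emph{Its value.} A word $w$ belongs to $\I_\delta$ exactly when $\delta\in(\alpha_2(w),\alpha_2(\overline w)]$. By \eqref{alpha}, the ratio $\alpha_2(\overline w)/\alpha_2(w)$ lies in $[\alpha_{\max}^{-1},\alpha_{\min}^{-1}]\subset(1,\infty)$. So, for every $t\in\R$,
\begin{align*}
\int_0^1X(\delta)\,\delta^{t-1}\,d\delta
&=\sum_{w\in\I^*}\chi(w)\int_{\alpha_2(w)}^{\alpha_2(\overline w)}\delta^{t-1}\,d\delta\\
&\asymp_t\sum_{w\in\I^*}\chi(w)\,\alpha_2(w)^t
=\sum_{k=1}^\infty\Psi_k^{\sigma+t}.
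\end{align*}
The integral on the left converges for $t>\beta$ and diverges for $t<\beta$. By the root test, the last series converges for $t>\gamma-\sigma$ and diverges for $t<\gamma-\sigma$. Therefore $\beta=\gamma-\sigma$. \qed

\section{Proof of Theorem \ref{main}}\label{mainproof}

The two geometric steps below, projecting a thin rectangle and counting rectangles by area, are those of \cite[Section 7]{F16}.

Let $w\in\I_\delta$ and suppose that $h(w)\leq b(w)$. Then $\alpha_{\min}\delta\leq h(w)<\delta$, so $S_w\mu$ charges at most two squares in each column of $\D_\delta$. By \eqref{power} and \eqref{proj},
\[
D_\delta(S_w\mu)\asymp D_\delta(\pi_1S_w\mu)\asymp D_{\delta/b(w)}(\pi_1\mu).
\]
Let $\varepsilon>0$. Theorem \ref{exists} and \eqref{apriori} give $\eta^{\varepsilon}\lesssim_\varepsilon\eta^{\tau_1}D_\eta(\pi_1\mu)\lesssim_\varepsilon\eta^{-\varepsilon}$ for all $\eta\in(0,\alpha_{\min}^{-1}]$. We apply this with $\eta=\delta/b(w)\in[\delta,\alpha_{\min}^{-1}]$. Since $h(w)\asymp\delta$,
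\[
p(w)^q\,\eta^{-\tau_1}\asymp p(w)^q\Big(\frac{b(w)}\delta\Big)^{\tau_1}\Big(\frac{h(w)}\delta\Big)^{\tau_2}=\delta^{-\sigma}\chi(w),
\]
and so
\[
\delta^{-\sigma+\varepsilon}\chi(w)\ \lesssim_\varepsilon\ D_\delta\big(p(w)S_w\mu\big)\ \lesssim_\varepsilon\ \delta^{-\sigma-\varepsilon}\chi(w).
\]
This estimate is symmetric in the two coordinates, so it holds for every $w\in\I_\delta$. Summing over $w$ and using Proposition \ref{key}, we obtain
\begin{equation}\label{asymp}
\sum_{w\in\I_\delta}D_\delta\big(p(w)S_w\mu\big)=\delta^{-\sigma+o(1)}X(\delta)=\delta^{-\gamma+o(1)}\qquad(\delta\to0).
\end{equation}
By \eqref{decomp} and Lemma \ref{rules}(1), $D_\delta(\mu)$ is at most this sum when $q\leq1$, and at least this sum when $q\geq1$. Together with Proposition \ref{defs}, this proves (1) and (2).

Now let the ROSC hold with a rectangle $R$, and let $\ell$ be $\alpha_{\min}$ times the length of its shorter side. Then $F\subseteq\overline R$, and the rectangles $S_w(R)$, $w\in\I_\delta$, are disjoint and have both sides at least $\ell\delta$. If $S_w\mu$ charges $Q\in\D_\delta$, then $S_w(\overline R)$ contains a closed axis-parallel square of side $\ell\delta$ that meets $Q$. For different $w$ these squares have disjoint interiors, and they all lie in one square of side $(1+2\ell)\delta$. So at most $(2+1/\ell)^2$ of the measures $S_w\mu$ charge $Q$. By Lemma \ref{rules}(1), $D_\delta(\mu)$ is comparable to the sum in \eqref{asymp}, and (3) follows. \qed

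\section{Proof of Proposition \ref{defs}}\label{defsproof}

This section checks the standard equivalence of the definitions and makes no use of self-affinity. Let $D=D^q_{\delta/2}(\nu)$, which has the same exponents as $D^q_\delta(\nu)$. For $Q\in\D_{\delta/2}$, let $Q^*$ be the block of $5^n$ mesh cubes centred on $Q$. Then $Q\subseteq B(x,\delta)\subseteq Q^*$ for $x\in Q$, and $\sum_Q\nu(Q^*)^q\lesssim D$ by \eqref{power}.

\medskip\noindent
\emph{Packings and covers.} Choose a point $x_Q\in Q\cap\supp\nu$ whenever there is one. The balls $B(x_Q,\delta)$ cover $\supp\nu$. Sorting the cubes by position modulo $5$ splits these balls into $5^n$ packings. Any packing has at most one centre in each $Q$. Hence
\[
\max\{D,M^q_{\mathrm C}(\delta)\}\leq\sum_Q\nu(B(x_Q,\delta))^q\leq5^nM^q_{\mathrm P}(\delta)\leq 5^n\sum_Q\nu(Q^*)^q\lesssim D .
\]
If $q\leq1$, any cover of $\supp \nu$ by $\delta$-balls $B$ satisfies $\nu(Q)^q\leq\sum_{B\cap Q\neq\emptyset}\nu(B)^q$. Summing over $Q$ gives $D\leq5^nM^q_{\mathrm C}(\delta)$.

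\medskip\noindent
\emph{The integral.} The number $M^q(\delta)$ lies between $D$ and
\[
D^*=\sum_{\nu(Q)>0}\nu(Q)\,\nu(Q^*)^{q-1}.
\]
If $q\geq1$, then $D\leq D^*\leq\sum_Q\nu(Q^*)^q\lesssim D$. If $0<q<1$, the cubes with $\nu(Q^*)>K\nu(Q)$ contribute at most $K^{-q}\sum_Q\nu(Q^*)^q\leq D/2$ to $D$, provided the constant $K$ is large. The remaining cubes give $K^{q-1}D/2\leq D^*\leq D$. Thus $M^q(\delta)\asymp D$ for every $q>0$.

Finally, for $q=0$ we still have $M^0(\delta)\leq D\asymp M^0_{\mathrm P}(\delta)$, while for every $\varepsilon>0$,
\[
M^0(\delta)\geq M^\varepsilon(\delta)\asymp_\varepsilon M^\varepsilon_{\mathrm P}(\delta)\geq(c\delta^\kappa)^\varepsilon M^0_{\mathrm P}(\delta).
\]
Letting $\varepsilon\to0$ shows that the exponents agree in this case too. \qed

\end{document}
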